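\documentclass[12pt]{amsart}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sch}{\operatorname{Sch}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Contact invariance of Wilczynski invariants]{A short proof of the
contact invariance of generalized Wilczynski invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Doubrov's theorem that the
Wilczynski invariants of the linearization of an ODE, or of a system of
ODEs, are contact invariants. The components of the contact form with
respect to first integrals form a fundamental set of solutions of the
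linearization, and a contact transformation only rescales this form.
The classical linear theory is obtained by changing the variable in a
residue.
\end{abstract}

\maketitle

\section{Introduction}

A non-linear ordinary differential equation has a linearization along
each of its solutions, and each linearization has its classical
Wilczynski invariants~\cite{wil}. B.~Doubrov proved that these fit
together into contact invariants of the non-linear equation
\cite[Theorems 2 and 3]{dou}. The purpose of this note is to prove his
theorem by elementary means.

The first proof~\cite{d2001} computes the canonical Cartan connection of
the equation; see~\cite{cdt} for a later treatment in this spirit. The
proof in~\cite{dou} equips the normal bundle of the solution foliation
with a filtration and a partial connection, and applies Se-ashi's chain
of reductions of the frame bundle~\cite{se}. It relies on Se-ashi's work
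both for the reductions and for the comparison of their output with the
classical invariants. Kry\'nski~\cite{kry} normalizes iterated Lie
brackets of vector fields on the equation and arrives at a canonical
frame on a principal bundle.

The proof below uses no frame bundles, connections or representation
theory. It rests on one observation: \emph{written in terms of first
integrals, the contact form $dy-y'dx$ is a fundamental set of solutions
of the linearized equation}. A contact transformation multiplies this
form by a function. Hence it acts on each linearization by a change of
the independent variable and a rescaling of the unknown, which are
exactly the transformations considered by Wilczynski.

This settles the matter for a reader who accepts Wilczynski's theorem on
linear equations. We do not assume that theorem. We write each of his
invariants as a double residue, formula~\eqref{eq:double}, from which
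its transformation rule can be read off. We use only the local existence
theory of ODEs, the independence of a residue from the coordinate, and
the fact that the Schwarzian vanishes exactly on fractional linear maps.

The ingredients have predecessors. Dunajski and Tod
\cite[Sections 2 and 3]{dt} use the fact that the gradient of the general
solution satisfies the linearized equation. They obtain the point
invariance of their W\"unschmann conditions and refer to Doubrov for
contact invariance. The idea that the linearization is an intrinsic
projective curve attached to a solution is present in~\cite{dou,dz}.
The description of differential operators by kernels, and of their
normal form by the first terms of the kernel, is standard; we follow
Ben-Zvi and Biswas~\cite[Section 2]{bb}. The differential form
in~\eqref{eq:double} is the one used by Kobayashi and Pevzner~\cite{kp}
to prove the covariance of Rankin--Cohen brackets of positive weights,
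taken here with both weights equal to zero. We have not seen it applied
to Wilczynski invariants before. A recent algebraic treatment of the
linear invariants is given in~\cite{jaf}.

Section~\ref{sec:def} contains the definitions and statements.
Sections~\ref{sec:lin} and~\ref{sec:nonlin} treat linear and non-linear
equations respectively, and Section~\ref{sec:sys} shows that the same
proof applies to systems. All functions are smooth and all
transformations are local.

\section{Wilczynski invariants and linearization}\label{sec:def}

Let $n\ge2$. We identify a linear equation $Lh=0$ with the monic operator
\[
L=\p_x^{n+1}+p_n(x)\p_x^n+\dots+p_0(x).
\]
A transformation
\begin{equation}\label{eq:transf}
(x,h)\mapsto(\lambda(x),\mu(x)h),\qquad \lambda'\ne0,\quad\mu\ne0,
\end{equation}
takes $L$ to the monic operator $\bar L$ defined by
\begin{equation}\label{eq:Lbar}
(\bar L\bar h)\circ\lambda=(\lambda')^{-n-1}\mu\,Lh,
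\qquad\text{where }\bar h\circ\lambda=\mu h.
\end{equation}
A function $I$ of finitely many derivatives $p_i^{(j)}$ is a
\emph{relative invariant of weight $k$} if
$I(L)=(\lambda')^k\,I(\bar L)\circ\lambda$ for all such transformations.
We call $L$ \emph{canonical} if it has the Laguerre--Forsyth form
$p_n=p_{n-1}=0$. The following classical result is proved in
Section~\ref{sec:lin}.

\begin{thm}[Wilczynski]\label{thm:lin}
For each $k=3,\dots,n+1$ there is a unique relative invariant $\theta_k$
of weight $k$ whose value on canonical operators is
\begin{equation}\label{eq:theta}
\theta_k=\sum_{j=1}^{k-2}(-1)^{j+1}
\frac{(2k-j-1)!\,(n-k+j)!}{(k-j)!\,(j-1)!}\,p_{n-k+j}^{(j-1)}.
\end{equation}
It is a polynomial in the coefficients $p_i$ and their derivatives.
\end{thm}

Let $J^{n+1}$ be the space of $(n+1)$-jets of plane curves, with the
standard local coordinates $(x,y_0,\dots,y_{n+1})$. Its contact
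distribution $C$ is the common kernel of the forms
\[
\om_i=dy_i-y_{i+1}\,dx,\qquad i=0,\dots,n.
\]
A \emph{contact transformation} is a local diffeomorphism of $J^{n+1}$
preserving~$C$. An ODE of order $n+1$ is a hypersurface
\[
\E=\{y_{n+1}=f(x,y_0,\dots,y_n)\}\subset J^{n+1}.
\]
Its solutions are the integral curves of the line bundle $E=T\E\cap C$,
which is spanned by the total derivative
\[
D=\p_x+y_1\p_{y_0}+\dots+y_n\p_{y_{n-1}}+f\p_{y_n}.
\]
Put $f_i=\p f/\p y_i$. The \emph{linearization} of $\E$ along a solution
is the operator
\[
\p_x^{n+1}-f_n\p_x^n-\dots-f_0,
\]
with the coefficients restricted to that solution.

Substituting $-D^jf_i$ for $p_i^{(j)}$ in $\theta_k$, we get a function
$W_k$ on $\E$. Its restriction to any solution is the invariant
$\theta_k$ of the linearization. The \emph{generalized Wilczynski
invariant} $\W_k$ is the section of $S^kE^*$ such that
$\W_k(D,\dots,D)=W_k$. The main theorem is the following.

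\begin{thm}[Doubrov]\label{thm:main}
Let $\phi$ be a contact transformation taking an equation $\E$ to an
equation $\bar\E$. Then $\phi_*E=\bar E$ and
\[
\phi^*\bar\W_k=\W_k,\qquad k=3,\dots,n+1.
\]
The same holds for the section obtained in this way from any other
relative invariant of linear equations.
\end{thm}

The last assertion covers Se-ashi's version of the invariants, used
in~\cite[Section 3]{dou}. A change of coordinates on the plane induces
a contact transformation, so the theorem also shows that the sections
$\W_k$ are defined globally on~$\E$.

\section{Residue model of Wilczynski invariants}\label{sec:lin}

All residues below are those of formal Laurent expansions, so no
analyticity is required. The residue of a $1$-form does not depend on
the coordinate $s$ centered at the point. Indeed, the forms $s^{-j}ds$
with $j\ne1$ are exact, and $ds/s$ has residue $1$ in every coordinate.

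Define the \emph{kernel} of $L$ by
\[
K(x,t)=1+\sum_{i=1}^{n+1}b_i(x)(t-x)^i,\qquad
b_i=\frac{(n+1-i)!}{(n+1)!}\,p_{n+1-i}.
\]
By Taylor's formula,
\begin{equation}\label{eq:kernel}
Lh(x)=(n+1)!\,\Res_{t=x}\frac{K(x,t)h(t)\,dt}{(t-x)^{n+2}}.
\end{equation}
We write $\equiv$ for equality modulo $(t-x)^{n+2}$.

\begin{lem}\label{lem:kernel}
Under the transformation~\eqref{eq:transf} the kernel changes by the rule
\begin{equation}\label{eq:rule}
\bar K(\lambda(x),\lambda(t))\equiv
\sigma(x,t)^{(n+2)/2}\,\nu(x)K(x,t)\nu(t)^{-1},
\end{equation}
where
\[
\nu=|\lambda'|^{-n/2}\mu,\qquad
\sigma(x,t)=\frac{(\lambda(t)-\lambda(x))^2}
{\lambda'(x)\lambda'(t)(t-x)^2}.
\]
\end{lem}

\begin{proof}
Write both sides of~\eqref{eq:Lbar} as residues~\eqref{eq:kernel}, and
substitute $\bar t=\lambda(t)$ on the left:
\[
\Res_{t=x}\frac{\bar K(\lambda(x),\lambda(t))\,\mu(t)h(t)\,\lambda'(t)\,dt}
{(\lambda(t)-\lambda(x))^{n+2}}
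=\Res_{t=x}\frac{\mu(x)K(x,t)h(t)\,dt}{\lambda'(x)^{n+1}(t-x)^{n+2}}.
\]
Since $h$ is arbitrary, its coefficients on the two sides have the same
polar part at $t=x$. Thus
\[
\bar K(\lambda(x),\lambda(t))\equiv
\left(\frac{\lambda(t)-\lambda(x)}{\lambda'(x)(t-x)}\right)^{n+2}
\frac{\lambda'(x)}{\lambda'(t)}\;\mu(x)K(x,t)\mu(t)^{-1},
\]
which is~\eqref{eq:rule}.
\end{proof}

The factor $\sigma$ equals $1$ when $\lambda$ is fractional linear. In
general it has the familiar expansion
\[
\sigma=1-\tfrac16\Sch(\lambda)\,(t-x)^2+O((t-x)^3),\qquad
\Sch(\lambda)=\frac{\lambda'''}{\lambda'}
-\frac32\Bigl(\frac{\lambda''}{\lambda'}\Bigr)^2.
\]
To check it, we may take $x=0$ and
$\lambda(t)=t+\alpha t^2+\beta t^3+\dots$. Then
$\sigma=1+(\alpha^2-\beta)t^2+\dots$ and $\Sch(\lambda)(0)=6(\beta-\alpha^2)$.

The operator $\bar L$ is canonical exactly when the right-hand side
of~\eqref{eq:rule} has no terms of degree $1$ and $2$ in $t-x$. The
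coefficient of degree $1$ is $(\nu b_1-\nu')\nu^{-1}$. When it vanishes
identically, the coefficient of degree $2$ is
\begin{equation}\label{eq:second}
\tfrac12\,\nu\,(2b_2-b_1'-b_1^2)\,\nu^{-1}-\tfrac{n+2}{12}\Sch(\lambda).
\end{equation}
Hence $\bar L$ is canonical if and only if
\begin{equation}\label{eq:LF}
\nu'=\nu b_1,\qquad \Sch(\lambda)=\frac{6}{n+2}\,(2b_2-b_1'-b_1^2).
\end{equation}
These ODEs have local solutions, so every operator can be made canonical.

\begin{lem}\label{lem:double}
Let $L$ be canonical. Then the expression~\eqref{eq:theta} is equal to
\begin{equation}\label{eq:double}
\theta_k(z)=(-1)^{k-1}(k-1)!\,(n+1)!\,\Res_{x=z}\Res_{t=z}
\frac{(t-x)^{k-2}K(x,t)\,dt\,dx}{(x-z)^k(t-z)^k}.
\end{equation}
The double residue does not change if a multiple of $(t-x)^{n+2}$ is
added to~$K$.
\end{lem}

\begin{proof}
Take $z=0$. The double residue is the Taylor coefficient of
$x^{k-1}t^{k-1}$ in $(t-x)^{k-2}K$. The term $1$ of $K$ and all
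multiples of $(t-x)^{k+1}$ contribute nothing, for reasons of degree.
Since $k\le n+1$, this proves the last assertion. For $1\le i\le k$ the
binomial formula shows that the term $b_i(x)(t-x)^i$ contributes
\[
(-1)^{i-1}\binom{k+i-2}{k-1}\frac{b_i^{(k-i)}(0)}{(k-i)!}.
\]
Here $b_1=b_2=0$. Multiplying by the constant in~\eqref{eq:double} and
putting $i=k+1-j$, we get the $j$-th term of~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Suppose first that both $L$ and $\bar L$ are canonical.
By~\eqref{eq:LF}, $\nu$ is constant and $\lambda$ is fractional linear.
So~\eqref{eq:rule} becomes
\begin{equation}\label{eq:scalar}
\bar K(\lambda(x),\lambda(t))\equiv K(x,t).
\end{equation}
After translations we may assume that $z=\lambda(z)=0$, so that
$\lambda(x)=ax/(1+bx)$ with $a=\lambda'(0)$. In the variables $u=1/x$,
$v=1/t$ the form which multiplies $K$ in~\eqref{eq:double} is
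\[
(u-v)^{k-2}\,dv\,du.
\]
The map $\lambda$ acts by $u\mapsto(u+b)/a$, $v\mapsto(v+b)/a$, and
therefore multiplies this form by $a^{-k}$. By Lemma~\ref{lem:double},
\begin{equation}\label{eq:weight}
\theta_k(L)=(\lambda')^k\,\theta_k(\bar L)\circ\lambda.
\end{equation}

For an arbitrary $L$, choose a transformation to a canonical $\bar L$
and take~\eqref{eq:weight} as the definition of $\theta_k(L)$; no other
definition is possible. Two choices differ by a transformation between
canonical operators, so they give the same result. By composing
transformations we see that~\eqref{eq:weight} now holds for all
operators.

It remains to show that $\theta_k(L)$ is a polynomial. To compute it at
a given point, say $x=0$, solve~\eqref{eq:LF} with $\nu(0)=\lambda'(0)=1$
and $\lambda(0)=\lambda''(0)=0$. Differentiating~\eqref{eq:LF}
repeatedly, we express all Taylor coefficients of $\nu$ and $\lambda$ as
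universal polynomials in the numbers $p_i^{(j)}(0)$. The same is then
true for $\nu^{-1}$, for $\sigma^{(n+2)/2}$ and for the function inverse
to $\lambda$, because $\nu(0)=\sigma(0,0)=\lambda'(0)=1$. By
\eqref{eq:rule} and Lemma~\ref{lem:double}, the number
$\theta_k(L)(0)=\theta_k(\bar L)(0)$ is such a polynomial as well.
\end{proof}

\section{Contact invariance for non-linear ODEs}\label{sec:nonlin}

We need one standard fact, a form of B\"acklund's theorem, and we include
its proof.

\begin{lem}\label{lem:contact}
Every contact transformation $\phi$ satisfies $\phi^*\om_0=\mu\om_0$ for
a nowhere vanishing function $\mu$.
\end{lem}

\begin{proof}
Let $\Omega_s$ be the module of $1$-forms spanned by $\om_0,\dots,\om_s$.
We have $d\om_i=dx\wedge dy_{i+1}$, which equals $dx\wedge\om_{i+1}$ for
$i<n$. Hence for $\alpha=\sum_{i\le s}a_i\om_i$ we get
$d\alpha=a_s\,dx\wedge dy_{s+1}$ modulo the ideal generated by
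$\Omega_s$. It follows that
\[
\Omega_{s-1}=\{\alpha\in\Omega_s\mid d\alpha=0\bmod\Omega_s\},
\qquad 1\le s\le n.
\]
Since $\phi$ preserves $\Omega_n$, it preserves
$\Omega_{n-1},\dots,\Omega_0$.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $\phi$ be a contact transformation taking $\E$ to $\bar\E$, let
$\lambda=\bar x\circ\phi$, and let $\mu$ be as in
Lemma~\ref{lem:contact}. Restrict $\lambda$ and $\mu$ to a solution
$\gamma$ of $\E$. Then the transformation~\eqref{eq:transf} takes the
linearization of $\E$ along $\gamma$ to the linearization of $\bar\E$
along $\phi(\gamma)$.
\end{thm}

\begin{proof}
Near a point of $\E$ choose independent first integrals
$c=(c_0,\dots,c_n)$. Then $(x,c)$ are coordinates on $\E$ in which
$D=\p_x$. The function $y_0=y(x,c)$ is the general solution, and
$y_i=\p_x^iy$. Therefore on $\E$ we have
\begin{equation}\label{eq:key}
\om_0=dy-y_x\,dx=\sum_{a=0}^n h_a\,dc_a,\qquad h_a=\frac{\p y}{\p c_a}.
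\end{equation}
Differentiating the identity $\p_x^{n+1}y=f(x,y,\dots,\p_x^ny)$ with
respect to $c_a$, we see that for fixed $c$ each $h_a$ solves the
linearized equation. The Wronskian of $h_0,\dots,h_n$ is the Jacobian
$\det(\p y_i/\p c_a)$, which is non-zero. So these functions form a
fundamental set of solutions.

Since $E=T\E\cap C$, we have $\phi_*E=\bar E$. Thus we can use the
functions $c_a\circ\phi^{-1}$ as first integrals of $\bar\E$. In these
coordinates $\phi(x,c)=(\lambda(x,c),c)$, and so $\lambda_x\ne0$.
By~\eqref{eq:key}, applied to both equations, Lemma~\ref{lem:contact}
reads
\begin{equation}\label{eq:h}
\bar h_a(\lambda(x,c),c)=\mu(x,c)\,h_a(x,c),\qquad a=0,\dots,n.
\end{equation}
For fixed $c$ the transformation~\eqref{eq:transf} thus takes one
fundamental set to the other. A monic operator is determined by a
fundamental set of its solutions, and the theorem follows.
\end{proof}

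\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that $\phi_*E=\bar E$; explicitly,
$\phi_*D=\lambda_x\bar D$. Apply~\eqref{eq:weight} to the two
linearizations in Theorem~\ref{thm:equiv}. Along every solution we get
\[
\W_k(D,\dots,D)=W_k=\lambda_x^k\,\bar W_k\circ\phi
=(\phi^*\bar\W_k)(D,\dots,D).
\]
The only property of $\theta_k$ used here is that it is a relative
invariant.
\end{proof}

\begin{ex}
Consider the Legendre transformation $\bar x=y_1$, $\bar y_0=xy_1-y_0$,
$\bar y_1=x$, prolonged to the domain $y_2\ne0$. Here
$\phi^*\om_0=-\om_0$. So along a solution $y(x)$ it acts on the
linearization by $(x,h)\mapsto(y'(x),-h)$, and
$W_k=y_2^k\,\bar W_k\circ\phi$.
\end{ex}

\begin{rem}
The proofs remain valid for holomorphic equations. One only replaces
$|\lambda'|^{-n/2}$ in Lemma~\ref{lem:kernel} by a local branch of
$(\lambda')^{-n/2}$.
\end{rem}

\section{Systems of ODEs}\label{sec:sys}

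Now let $n\ge1$, and let $y$ and $h$ take values in $\R^m$. Then $p_i$,
$f_i$ and $K$ are $m\times m$ matrices, and $\mu$, $\nu$ are invertible
matrices. An operator is called canonical if $p_n=0$ and
$\tr p_{n-1}=0$. For a canonical operator and $k=2,\dots,n+1$, let
$\Theta_k$ be the sum~\eqref{eq:theta} extended to $j=k-1$. Let
$V\subset T\E/E$ be the subbundle defined by $\om_0=\dots=\om_{n-1}=0$.
It has rank $m$, and the components of $\om_n$ trivialize it.

The next statement is the invariance part of~\cite[Section 6]{dou}. Its
linear half is due to Se-ashi.

\begin{thm}\label{thm:sys}
Each $\Theta_k$ extends uniquely to all linear systems so that
\begin{equation}\label{eq:sys}
\Theta_k(L)=(\lambda')^k\,\mu^{-1}\bigl(\Theta_k(\bar L)\circ\lambda\bigr)\mu.
\end{equation}
Its entries are polynomials in the entries of the matrices $p_i^{(j)}$.
For a non-linear system $\E$, substituting $-D^jf_i$ for $p_i^{(j)}$ in
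$\Theta_k$ defines a section $\W_k$ of $S^kE^*\otimes\End V$, which is
invariant under contact transformations.
\end{thm}

\begin{proof}
Lemma~\ref{lem:kernel} and formula~\eqref{eq:second} were written with
the factors in the order required for matrices. Now only the trace
of~\eqref{eq:second} has to vanish, so in~\eqref{eq:LF} the expression
$2b_2-b_1'-b_1^2$ is replaced by $\frac1m$ times its trace. In
Lemma~\ref{lem:double} the term $i=2$ survives and gives the term
$j=k-1$ of $\Theta_k$. Between canonical operators $\nu$ is again
constant and $\lambda$ is fractional linear, and the right-hand side
of~\eqref{eq:scalar} becomes $\nu K\nu^{-1}$. Conjugation by $\nu$ is
the same as conjugation by $\mu$. The proof of Theorem~\ref{thm:lin}
therefore gives~\eqref{eq:sys} and the polynomiality.

Lemma~\ref{lem:contact} and Theorem~\ref{thm:equiv} hold with the same
proofs, where now the $\om_i$ and $h_a$ are $\R^m$-valued and there are
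$m(n+1)$ first integrals. Hence the matrices $W_k$ satisfy
\[
W_k=\lambda_x^k\,\mu^{-1}(\bar W_k\circ\phi)\,\mu.
\]
Finally, $\om_i=\sum_a\p_x^ih_a\,dc_a$ on $\E$.
Differentiating~\eqref{eq:h} with respect to $x$, we find that
$\phi^*\om_i=\lambda_x^{-i}\mu\,\om_i$ modulo $\om_0,\dots,\om_{i-1}$.
So $\phi_*$ maps $V$ to $\bar V$ with the matrix $\lambda_x^{-n}\mu$, and
it acts on $\End V$ as conjugation by $\mu$. This proves that
$\phi^*\bar\W_k=\W_k$.
\end{proof}

\begin{ex}
On canonical operators $\Theta_2=2(n+1)!\,b_2$. By~\eqref{eq:second}
and~\eqref{eq:sys}, on an arbitrary operator $\Theta_2$ is the trace-free
part of $(n+1)!\,(2b_2-b_1'-b_1^2)$. For a second order system
$y''=f(x,y,y')$ we have $b_1=-f_1/2$ and $b_2=-f_0/2$. Thus $W_2$ is the
trace-free part of
\[
-2\left(f_0-\tfrac12Df_1+\tfrac14f_1^2\right).
\]
Up to the factor $-2$, this is the invariant of Fels in the form given
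in~\cite[Section 6]{dou}.
\end{ex}

\end{document}
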